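\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\subjclass{03C57, 03D45, 20K10}
\keywords{computable structures, abelian $p$-group, $p$-basic tree, Ulm invariants, limitwise monotonicity}
\title{On simple presentations of computable abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable reduced abelian $p$-group is generated by a tree. Ash, Knight, and Oates showed that a computable group of length less than $\omega^2$ is generated by a computable tree, and left open whether this holds for longer groups. In this article we answer their question. For every computable ordinal $\lambda\geq\omega^2$ there is a computable reduced abelian $p$-group of length $\lambda$ which is not isomorphic to the group of any computable tree. We furthermore show that no hyperarithmetic degree computes trees for all computable reduced abelian $p$-groups. It follows that no Borel map assigns a tree to every countable reduced abelian $p$-group. The main technique is a way of building computable groups which does not pass through trees, together with a strategy that forces a node of any candidate tree through all the Ulm factors.
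\end{abstract}

\maketitle

\section{Introduction}

Many algebraic structures can be generated from simpler combinatorial objects, and computable structures are usually built and classified through these objects. This is harmless as long as the passage does not raise the complexity. For instance, every computable Boolean algebra is the interval algebra of a computable linear order, so nothing is lost by working with orders. For abelian $p$-groups the corresponding objects are trees, and it has been unclear whether something is lost.

Up to bi-embeddability, the computable $p$-groups are well understood. Spector~\cite{Spe55} proved that hyperarithmetic well-orders have computable copies. Montalb\'an~\cite{Mon05} extended this to all linear orders up to bi-embeddability, and Greenberg and Montalb\'an~\cite{GM08} did the same for Boolean algebras and abelian $p$-groups. Bazhenov, Rossegger, and Zubkov~\cite{BRZ20} then measured the complexity of the embeddings for Boolean algebras and for linear orders of finite rank. Their main tool for Boolean algebras is a family of limitwise monotonic functions, spread over the levels of the jump hierarchy. Families of this kind also govern the older and harder question of which $p$-groups are computable up to \emph{isomorphism}. It is here that trees come in.

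\begin{definition}
Given a rooted tree $T$, let $G(T)$ be the abelian group generated by the nodes of $T$, subject to the relations that the root is $0$ and that $px$ is the parent of $x$. We say that $T$ is a \emph{$p$-basic tree}, or simply a \emph{tree, for} a group $G$ if $G\cong G(T)$.
\end{definition}

No effectiveness is required of the isomorphism. The groups $G(T)$ are the simply presented $p$-groups of Crawley and Hales~\cite{CH69}, and every countable reduced abelian $p$-group is among them; see also~\cite{Rog77,Fuc73}. If $T$ is computable, then so is $G(T)$.

Khisamiev~\cite{Khi92} and, independently, Ash, Knight, and Oates~\cite{AKO} characterized the computable reduced abelian $p$-groups of length less than $\omega^2$. The characterization asks for one limitwise monotonic function for each Ulm factor. The proof of Ash, Knight, and Oates gives a converse to the last observation.

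\begin{theorem}[Ash, Knight, and Oates~\cite{AKO}; see~\cite{DMN14,Mel14}]\label{thm:ako}
Every computable reduced abelian $p$-group of length less than $\omega^2$ has a computable $p$-basic tree.
\end{theorem}

Whether the restriction on the length can be dropped is a question that goes back to their work; see the discussion in~\cite{DMN14,Mel14}. The closest earlier result we know of is due to Downey, Melnikov, and Ng~\cite{DMN14}. They built a computable group of length $\omega^2$ whose limitwise monotonic functions cannot be found uniformly. Their construction uses $p$-basic trees, and so it does not separate groups from trees.

Our main results show that the answer is negative at every length not covered by Theorem~\ref{thm:ako} (Theorem~\ref{thm:lengths}), and that the gap between groups and trees has no hyperarithmetic bound (Theorem~\ref{thm:hyp}). In particular, there is no Borel way of choosing a tree for a reduced group (Corollary~\ref{cor:borel}). The phenomenon disappears up to bi-embeddability: our main examples have limit length, and countable reduced $p$-groups of the same limit length are bi-embeddable~\cite{BE70}. We do not characterize the computable groups of length at least $\omega^2$. Our results show that a characterization cannot be obtained by building computable trees.

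In Section~\ref{sec:omega} we give the preliminaries and construct the example of length $\omega^2$. In Section~\ref{sec:long} we treat longer groups and stronger oracles.

\section{Groups of Ulm type $\omega$}\label{sec:omega}

\subsection{Preliminaries}

Fix a prime $p$. From now on, \emph{group} means countable abelian $p$-group. We refer to~\cite{Fuc73} for group theory and to~\cite{AK00} for the hyperarithmetic hierarchy.

Let $p^0G=G$, let $p^{\alpha+1}G=p(p^\alpha G)$, and take intersections at limits. The group $G$ is \emph{reduced} if $p^\lambda G=0$ for some $\lambda$, and the least such $\lambda$ is its \emph{length}. Groups of length $\omega^2$ are said to have \emph{Ulm type $\omega$}. The elements of $p^\alpha G\setminus p^{\alpha+1}G$ have \emph{height} $\alpha$. We write
\begin{align*}
\supp(G)&=\{\alpha : G\text{ has an element of order $p$ and height }\alpha\},\\
\Len(G)&=\{k+1 : k\in\supp(G)\cap\omega\}.
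\end{align*}
Thus $\supp(G)$ is the set of places where the Ulm invariant of $G$ is non-zero. The support of a direct sum is the union of the supports. For a finite group $A$, the set $\Len(A)$ consists of the lengths $\ell$ of its cyclic summands $\Z(p^\ell)$. A direct sum of copies of $\Z(p^\ell)$ is \emph{homocyclic of length $\ell$}. Every finite group of length at most $\ell$ embeds into a finite homocyclic group of length $\ell$.

\begin{lemma}\label{lem:limit}
If $G$ is the union of a chain of finite groups $A_s$ and $\ell\in\Len(G)$, then $\ell\in\Len(A_s)$ for almost all $s$.
\end{lemma}
\begin{proof}
Let $a=p^{\ell-1}c$ have order $p$ and height $\ell-1$ in $G$. Then $a$ has height $\ell-1$ in every $A_s$ which contains $c$.
\end{proof}

A \emph{triangular presentation} consists of a partially ordered set of generators, each with finitely many predecessors, and one relation $px=\sum_{y<x}c_{x,y}\,y$ with $0\leq c_{x,y}<p$ for each generator $x$. Adjoining the generators one at a time, we see that every element has a unique \emph{expansion} $\sum c_x x$ with $0\leq c_x<p$. Hence a computable triangular presentation defines a computable group.

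The presentation is \emph{sequential} if the generators are $g_0<g_1<\cdots$. It is then given by a function $\pi$ with $\pi(j)\in\{0,\dots,p-1\}^j$. Every infinite computable group has, uniformly, a computable sequential presentation, and $g_0$ can be any prescribed element of order $p$.

\begin{lemma}\label{lem:weights}
Let $G$ have a triangular presentation, and let $w$ assign to each generator a weight $w(x)\leq\beta$. Suppose that $w(y)\geq\min(w(x)+1,\beta)$ whenever $c_{x,y}\neq0$. Then for $\xi\leq\beta$, the expansions of elements of $p^\xi G$ use only generators of weight at least $\xi$.
\end{lemma}
\begin{proof}
Let $G_\xi$ be generated by the generators of weight at least $\xi$. Their relations involve only such generators, so $G_\xi$ consists of the elements whose expansions use only them. Hence $G_\xi=\bigcap_{\eta<\xi}G_\eta$ for limit $\xi$. Also $pG_\xi\subseteq G_{\xi+1}$ for $\xi<\beta$. By induction, $p^\xi G\subseteq G_\xi$.
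\end{proof}

We view trees as subtrees of $\omega^{<\omega}$, and allow the empty tree. The rank $\rk(x)$ of a node is the supremum of $\rk(y)+1$ over its children $y$, and it is $\infty$ if $x$ lies on an infinite path. The rank of a tree is the rank of its root.

Let $T^{(k)}$ be the tree of nodes of rank at least $\omega k$. A node is in $T^{(k+1)}$ if and only if it has descendants in $T^{(k)}$ at every finite distance. Hence if $T$ is c.e.\ in $X$, then $T^{(k)}$ is c.e.\ in $X^{(2k)}$, uniformly.

\begin{definition}
An ordinal $\alpha$ is a \emph{gap} of a tree $T$ if there are distinct siblings $x,y\in T$ with $\alpha=\rk(x)\leq\rk(y)$.
\end{definition}

\begin{lemma}\label{lem:trees}
Let $T$ be a tree for a reduced group $G$ of length $\lambda$. Then $T$ has rank $\lambda$, the nodes of rank at least $\xi$ form a tree for $p^\xi G$ for each $\xi\leq\lambda$, and every gap of $T$ belongs to $\supp(G)$.
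\end{lemma}
\begin{proof}
An infinite path would generate a copy of $\Z(p^\infty)$, so $T$ is well-founded. A node of rank at least $\xi$ lies in $p^\xi G(T)$. By Lemma~\ref{lem:weights}, with ranks as weights, these nodes generate $p^\xi G(T)$. This gives the first two claims. If $x,y$ are distinct siblings and $\rk(x)\leq\rk(y)$, then $x-y$ has order $p$ and $x$ occurs in its expansion. So its height is $\rk(x)$.
\end{proof}

\subsection{The example}

The main result of this section is the following.

\begin{theorem}\label{thm:main}
There is a computable reduced group $G$ of length $\omega^2$ such that for every $n$, every $\emptyset^{(2n)}$-c.e.\ tree of rank $\omega^2$ has a gap outside $\supp(p^{\omega n}G)$. In particular, $p^{\omega n}G$ has no $\emptyset^{(2n)}$-computable tree.
\end{theorem}

A presentation of an abelian group is \emph{simple} if all relations have the form $p^kx=y$ or $p^kx=0$, where $x,y$ are generators.

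\begin{corollary}\label{cor:low}
The group $G$ has no computable tree, and no $\mathrm{low}_n$ tree for any $n$. It also has no simple presentation with c.e.\ sets of generators and relations.
\end{corollary}

The idea is as follows. A node of a well-founded tree can reach infinite rank only by leaving long side branches behind. These branches stay below it forever, and their ranks must be in the support. In a group, a side branch merely contributes a cyclic summand to a finite subgroup, and this summand can later be lengthened on its own. We use this difference to deny one node of the tree a resting place in every Ulm factor, while each element of the group comes to rest.

For a tree $S$, let $r(S)\leq\omega$ be the supremum of the numbers of nodes in finite chains of $S$. Let $b(S)\leq\omega$ be the supremum of all $\ell$ such that two distinct siblings each begin a chain of $\ell$ nodes, with $b(S)=0$ if there are no siblings. If $S$ is non-empty and $r(S)$ is finite, then $S$ has rank $r(S)-1$ and $b(S)<r(S)$; moreover $b(S)-1$ is a gap of $S$ unless $b(S)=0$. We also note that
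\begin{equation}\label{eq:path}
\text{if $b(S)$ is finite and $r(S)=\omega$, then $S$ has an infinite path.}
\end{equation}
Indeed, a node that begins arbitrarily long chains has exactly one child that begins a chain of more than $b(S)$ nodes. This child again begins arbitrarily long chains.

A set $U$ of positive integers \emph{fits} $S$ if $r(S)\in U$ and $b(S)\in U\cup\{0\}$. The next proposition handles a single Ulm factor. It relativizes uniformly to any oracle.

\begin{proposition}\label{prop:level}
Given indices of c.e.\ trees $S_0,\dots,S_{k-1}$, there are a set $U$ of positive integers and groups $G(e,\varepsilon)$, for $e\in\omega$ and $\varepsilon\in\{0,1\}$, with the following properties.
\begin{itemize}
\item[(a)] If $i$ is least such that $b(S_i)$ is finite, then $U$ does not fit $S_i$.
\item[(b)] The group $G(e,\varepsilon)$ is infinite and computable, uniformly in $e$, $\varepsilon$ and the given indices, and $\Len(G(e,\varepsilon))\subseteq U$.
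\item[(c)] If $e$ is a $\emptyset''$-index of a sequential presentation of a group $H$, then $p^\omega G(e,\varepsilon)$ is a direct sum of copies of $H$. There is at least one copy if $\varepsilon=1$. There is none if $\varepsilon=0$ and all $b(S_i)$ are infinite.
\end{itemize}
\end{proposition}

We first derive Theorem~\ref{thm:main} and Corollary~\ref{cor:low}. The proof of Proposition~\ref{prop:level} takes up Subsections~\ref{sub:inv} and~\ref{sub:level}.

\subsection{Proof of Theorem~\ref{thm:main}}

Effectively list all pairs $(n_i,T_i)$, where $T_i$ is a $\emptyset^{(2n_i)}$-c.e.\ tree, so that $n_i\leq 2i$. For $m\geq n_i$, let $T_{i,m}=T_i^{(m-n_i)}$. This tree is c.e.\ in $\emptyset^{(2m)}$, uniformly.

\smallskip
\textsc{The sets $U_m$.} The \emph{$m$-th list} consists of the indices $i\leq m/2$ which have not been removed at an earlier level, in increasing order. Each $i$ on it carries a tree $S_{i,m}$.

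We say that $i$ is \emph{kept} at level $m$ if it is on the list and $b(S_{j,m})=\omega$ for all $j\leq i$ on the list. The least index on the list which is not kept is \emph{removed}. If there is no such index, the level is \emph{quiet}.

If $i$ was kept at level $m-1$, let $S_{i,m}=S_{i,m-1}^{(1)}$. Otherwise, wait for the first child $x$ of the root to be enumerated into $T_{i,m}$, and let $S_{i,m}$ consist of $x$ and its descendants in $T_{i,m}$. If no child appears, $S_{i,m}$ is empty.

Finiteness of $b(S_{i,m})$ is decided by $\emptyset^{(2m+2)}$. So by induction $\emptyset^{(2m)}$ uniformly computes the $m$-th list and $\emptyset^{(2m)}$-c.e.\ indices of its trees. Apply Proposition~\ref{prop:level} to this list, relative to $\emptyset^{(2m)}$. We obtain a set $U_m$ and groups $G_m(e,\varepsilon)$.

Only indices up to $i$ can be removed at the first $2i+2$ levels. Hence infinitely many levels are quiet.

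\smallskip
\textsc{The group.} Let $\varepsilon(m,n)=1$ if $m<n$, and $\varepsilon(m,n)=0$ otherwise. Part~(b) of the proposition holds for every index $e$. So the recursion theorem gives a computable function $e(m,n)$ whose value is a $\emptyset^{(2m)}$-index of a sequential presentation of
\[
G_{m,n}=G_m\bigl(e(m+1,n),\varepsilon(m,n)\bigr).
\]
By~(c), $p^\omega G_{m,n}$ is a direct sum of copies of $G_{m+1,n}$. It is non-zero if $m<n$, and it is zero if $m\geq n$ and level $m$ is quiet. Therefore $p^{\omega m}G_{0,n}$ is a direct sum of copies of $G_{m,n}$, which is non-zero for $m\leq n$ and zero for all large $m$. It follows that
\[
G=\bigoplus_{n\in\omega}G_{0,n}
\]
is a computable reduced group of length $\omega^2$, and that $\Len(p^{\omega m}G)\subseteq U_m$ for all $m$.

\smallskip
\textsc{Verification.} Towards a contradiction, suppose that $T_i$ has rank $\omega^2$ and that all its gaps lie in $\supp(p^{\omega n_i}G)$. For $m\geq n_i$, the tree $T_{i,m}$ then has rank $\omega^2$, and
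\begin{equation}\label{eq:gaps}
\text{if $\ell-1$ is a finite gap of $T_{i,m}$, then $\ell\in U_m$.}
\end{equation}
Whenever $i$ is on the $m$-th list, $S_{i,m}$ is the subtree of $T_{i,m}$ rooted at some child $x$ of the root. This follows by induction: if $i$ is kept at level $m$, then $r(S_{i,m})=\omega$, so the same $x$ belongs to $T_{i,m+1}$.

We claim that $i$ is never removed. Suppose that it is removed at level $m$. Then $b(S_{i,m})$ is finite, and so is $r(S_{i,m})$ by~\eqref{eq:path}. The root of $T_{i,m}$ has limit rank, so $x$ has a sibling of larger rank. Hence $r(S_{i,m})-1$ is a gap of $T_{i,m}$. So is $b(S_{i,m})-1$, unless $b(S_{i,m})=0$. By~\eqref{eq:gaps}, $U_m$ fits $S_{i,m}$. This contradicts~(a).

Each $j<i$ is removed at most once. Thus from some level on, no index up to $i$ is removed, and so $i$ is always kept. Then a single child $x$ of the root belongs to $T_{i,m}$ for all large $m$. Its rank in $T_i$ is at least $\omega^2$, which is impossible.

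The last sentence of the theorem follows from Lemma~\ref{lem:trees}. \qed

\subsection{Proof of Corollary~\ref{cor:low}}

If $T$ is a $\mathrm{low}_n$ tree for $G$, where $n\geq0$, then $T^{(n)}$ is a $\emptyset^{(2n)}$-c.e.\ tree for $p^{\omega n}G$. This contradicts Theorem~\ref{thm:main} and Lemma~\ref{lem:trees}.

Now suppose that $G$ has a c.e.\ simple presentation. The elements $p^jx$, where $x$ is a generator and $j\geq0$, form a tree $T$ under multiplication by $p$, with root $0$. The defining relations hold in $G(T)$, so the natural map $G(T)\to G$ is an isomorphism. Equality of words is c.e., so $T$ has a $\emptyset'$-computable copy. Having a descendant at a given distance is a c.e.\ property of the word that names a node. Hence $T^{(1)}$ is a $\emptyset''$-computable tree for $p^\omega G$, again a contradiction. \qed

\subsection{Inverting two jumps}\label{sub:inv}

Building a computable group $K$ with a prescribed $\emptyset''$-computable subgroup $p^\omega K$ is the basic step in~\cite{Khi92,AKO}. We need a version which applies to groups not given by trees, and which controls every finite stage.

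\begin{lemma}\label{lem:inv}
Given $e\in\omega$ and integers $1\leq\ell_0<\ell_1<\cdots$, there are finite groups $K_0\subseteq K_1\subseteq\cdots$ and an element $z\in K_0$ of order $p$ such that:
\begin{itemize}
\item[(a)] $K_0\subseteq\dots\subseteq K_n$ and $z$ can be computed from $e,\ell_0,\dots,\ell_n$;
\item[(b)] $\Len(K_n)\subseteq\{\ell_0,\dots,\ell_n\}$;
\item[(c)] if $e$ is a $\emptyset''$-index of a sequential presentation of $H$, then $K=\bigcup_nK_n$ satisfies $p^\omega K\cong H$ and $z\in p^\omega K$.
\end{itemize}
\end{lemma}
\begin{proof}
Uniformly in $e$ there is a $\Pi^0_2$ relation $R(j,v,w)$ with the following property. If $e$ is a $\emptyset''$-index of a presentation $\pi$, then for each $j$ exactly one pair $(v,w)$ satisfies $R(j,v,w)$, and $v=\pi(j)$. Here $w$ codes the computation, together with least witnesses for the positive oracle answers.

A \emph{guess} is a finite sequence $\sigma=((v_1,w_1),\dots,(v_j,w_j))$ with $v_i\in\{0,\dots,p-1\}^i$. It is \emph{true} if $R(i,v_i,w_i)$ holds for all $i\leq j$, and \emph{false} otherwise. Choose a computable function $c(\sigma,n)\leq n$ which is non-decreasing in $n$, is non-increasing under extensions of $\sigma$, and is unbounded in $n$ exactly when $\sigma$ is true.

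Number the guesses so that $\#\emptyset=0$ and $\#\sigma<\#\tau$ whenever $\sigma\subsetneq\tau$. In particular $\#\sigma\geq|\sigma|$. Call $\sigma$ \emph{alive at $n$} if $\#\sigma\leq c(\sigma,n)$. The guesses alive at $n$ form a finite set, which is closed under initial segments and grows with $n$.

Let $D=\bigoplus_\sigma D_\sigma$, where each $D_\sigma$ is a copy of $\Z(p^\infty)$ with a fixed element $d_\sigma$ of order $p$. We define $g_\sigma\in\bigoplus_{\tau\subseteq\sigma}D_\tau$ by recursion. Put $g_\emptyset=d_\emptyset$. If $|\sigma|=j\geq1$, choose $h\in\bigoplus_{\tau\subsetneq\sigma}D_\tau$ with
\[
ph=\sum_{i<j}v_j(i)\,g_{\sigma\upharpoonright i},
\]
and put $g_\sigma=h+d_\sigma$. Then $p^{|\sigma|+1}g_\sigma=0$. Now let
\[
B_n=\bigoplus_{\sigma\text{ alive at }n}\{d\in D_\sigma: p^{\ell_{c(\sigma,n)}}d=0\},\qquad
W_n=\langle g_\sigma:\sigma\text{ alive at }n\rangle .
\]
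If $\sigma$ is alive at $n$ and $\tau\subseteq\sigma$, then $\ell_{c(\tau,n)}>c(\tau,n)\geq|\sigma|$. Hence $W_n\subseteq B_n$. Also $B_n\subseteq B_{n+1}$.

Choose a finite homocyclic group $E_n$ of length $\ell_n$ and a homomorphism $\theta_n\colon B_n\to E_n$ with kernel $W_n$. Let $K_n=B_n\oplus E_0\oplus\dots\oplus E_{n-1}$, and embed $K_n$ into $K_{n+1}$ by
\[
(b,\bar t)\mapsto(b,\bar t,\theta_n(b)).
\]
Put $z=g_\emptyset\in K_0$. Parts (a) and (b) are clear.

For (c), let $H_0$ be the subgroup of $D$ generated by the $g_\sigma$ with $\sigma$ true. These generators satisfy the relations of $H$. A non-trivial expansion in them is non-zero, as one sees in the coordinate of its longest guess. So $H_0\cong H$.

If $\sigma$ is true and alive at $n$, then $(g_\sigma,\bar 0)\in K_n$ keeps this form in all later groups. The element $g_\sigma$ becomes arbitrarily divisible in the groups $B_m$, because $c(\tau,m)\to\infty$ for all $\tau\subseteq\sigma$. Hence $(g_\sigma,\bar0)\in p^\omega K$. This gives a copy of $H_0$ in $p^\omega K$ which contains $z$.

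Conversely, let $(b,\bar t)\in K_n$ lie in $p^\omega K$. The projections to each $E_i$ and to each $D_\sigma$ are compatible with the embeddings, so they define homomorphisms on $K$. A homomorphism into a group of finite length vanishes on $p^\omega K$. Therefore $\bar t=\bar0$ and $\theta_n(b)=0$, so $b\in W_n$.

Write $b=\sum a_\sigma g_\sigma$ with $0\leq a_\sigma<p$. Suppose that $a_\sigma\neq0$ for some false $\sigma$, and take a maximal such $\sigma$. Extensions of false guesses are false, so the $D_\sigma$-coordinate of $b$ is $a_\sigma d_\sigma\neq0$. But $c(\sigma,m)$ is bounded in $m$, so the image of $K$ in $D_\sigma$ is finite. This is a contradiction. Thus $b\in H_0$.
\end{proof}

We also need a variant in which one summand stays far ahead of the others. Let $K_n$ and $z$ be given by Lemma~\ref{lem:inv} for the sequence $\ell_n=n+1$. Given $2\leq t_1<t_2<\cdots$, let $C_j$ be cyclic of length $t_j$, with a fixed element $z_j$ of order $p$. Put $P_1=C_1$, and for $m\geq2$ put
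\[
P_m=(K_{m-2}\oplus C_1\oplus\dots\oplus C_m)\big/\langle z-z_1,\dots,z-z_m\rangle .
\]
We have natural embeddings $P_1\subseteq P_2\subseteq\cdots$. We call this chain a \emph{runner}.

\begin{lemma}\label{lem:runner}
For $m\geq2$ we have $\Len(P_m)\subseteq\{t_m\}\cup[1,t_{m-1})$. If $e$ is a $\emptyset''$-index of a sequential presentation of $H$, then $P=\bigcup_mP_m$ satisfies $p^\omega P\cong H$.
\end{lemma}
\begin{proof}
The subgroup $C_m$ is cyclic of maximal order in $P_m$, so it is a direct summand. Its complement is isomorphic to
\[
K_{m-2}/\langle z\rangle\ \oplus\ \bigoplus_{j<m}C_j/\langle z_j\rangle .
\]
This group has length less than $t_{m-1}$, since $K_{m-2}$ has length at most $m-1<t_{m-1}$.

The quotient $P/K$ is a direct sum of cyclic groups, so $p^\omega P\subseteq K$. Suppose that $a\in K$ and $a=p^n(a'+\sum_jx_j)$, with $a'\in K$ and $x_j\in C_j$. Working modulo $K$, we see that each $p^nx_j$ lies in $\langle z\rangle$. Hence $a\in p^nK+\langle z\rangle=p^nK$. Therefore $p^\omega P=p^\omega K\cong H$.
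\end{proof}

\subsection{Proof of Proposition~\ref{prop:level}}\label{sub:level}

The construction has stages $s=2,3,\dots$. Enumerate each $S_i$ by finite subtrees $S_i[s]$ with fewer than $s$ nodes. Put $b_{i,s}=b(S_i[s])$ and $r_{i,s}=r(S_i[s])$. These numbers are non-decreasing in $s$, with limits $b(S_i)$ and $r(S_i)$.

\smallskip
\textsc{The strategies.} There are $2k+1$ strategies, ordered from left to right as
\[
L,\ F_{k-1},\ N_{k-1},\ \dots,\ F_0,\ N_0 .
\]
The strategy $L$ guesses that all $b(S_i)$ are infinite. The strategies $F_i$ and $N_i$ guess that $b(S_i)$ is the first finite one, and that $r(S_i)$ is infinite and finite, respectively.

Exactly one strategy acts at each stage, and it initializes all strategies to its right. Let $u_i(s)$ be the last stage before $s$ at which a strategy to the left of $F_i$ acted. Let $v_i(s)$ be the last stage before $s$ at which $F_i$ or a strategy to its left acted. Each is $0$ if there is no such stage.

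At stage $s$, look for the least $i$ with $b_{i,s}\leq u_i(s)$. If there is none, $L$ acts. Otherwise $F_i$ acts if $r_{i,s}\geq v_i(s)$, and $N_i$ acts if $r_{i,s}<v_i(s)$. None of this depends on $e$ or $\varepsilon$.

\smallskip
\textsc{The set $U$.} Suppose that at the end of stage $s$ a strategy has acted at the stages $t_1<\dots<t_m$ since it was last initialized, or since the start if it never was. If $m=0$, it permits nothing. Otherwise:
\begin{itemize}
\item if the strategy is $L$ or $N_i$, it \emph{permits} the lengths $t_1,\dots,t_m$;
\item if it is $F_i$, it \emph{permits} the length $t_m$ and, when $m\geq2$, all lengths in $[1,t_{m-1})$.
\end{itemize}
Let $U$ be the set of lengths which are permitted by some strategy at the end of almost every stage.

\smallskip
\textsc{The group.} Each strategy owns a finite group, which is initially zero. Let $A_s$ be the direct sum of these groups at the end of stage $s$. It will have length at most $s$.

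Suppose that the strategy $X$ acts at stage $s$. Take the direct sum of the groups owned by the strategies to its right, and embed it into a strictly larger finite homocyclic group $Q$ of length $s$. Those strategies now own the zero group, and $Q$ is added to the group of $X$ as a direct summand. Let $t_1<\dots<t_m=s$ be as above for $X$.
\begin{itemize}
\item Suppose that $X$ is $L$ or $N_i$. Its group is the direct sum of the groups $Q$ received at $t_1,\dots,t_m$ and, if $\varepsilon=1$, of the group $K_{m-1}$ of Lemma~\ref{lem:inv} for the lengths $t_1,\dots,t_m$. So when $\varepsilon=1$ we also extend $K_{m-2}$ to $K_{m-1}$, or introduce $K_0$ if $m=1$.
\item Suppose that $X$ is $F_i$. Its group is a direct sum of partially built runners. Extend each existing runner by one step, using a cyclic group of length $s$. Decompose $Q$ into cyclic summands, and let each of them be the first term of a new runner.
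\end{itemize}
This gives a computable embedding $A_{s-1}\to A_s$ which is not onto. Let $G(e,\varepsilon)$ be the direct limit. By Lemmas~\ref{lem:inv} and~\ref{lem:runner}, every member of $\Len(A_s)$ is permitted at the end of stage $s$. So (b) follows from Lemma~\ref{lem:limit}.

\smallskip
\textsc{Proof of (c).} We first observe that
\begin{equation}\label{eq:pass}
\begin{gathered}
\text{if $b(S_0),\dots,b(S_j)$ are all infinite, then}\\
\text{strategies to the left of $F_j$ act infinitely often.}
\end{gathered}
\end{equation}
By induction on $j$, the search reaches the index $j$ at infinitely many stages. If it went beyond $j$ only finitely often, then $u_j(s)$ would be eventually constant. Then $b_{j,s}>u_j(s)$ for all large $s$, so the search would go beyond $j$ after all.

Let $X$ be the leftmost strategy that acts infinitely often. The groups of the strategies to its left are eventually constant. Everything owned to its right is eventually handed to $X$. Hence $G(e,\varepsilon)$ is the direct sum of a finite group and the group built by $X$ after its last initialization.

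If $X$ is $L$ or $N_i$, then $X$ builds a direct sum of cyclic groups, with one further summand $K$ when $\varepsilon=1$. So $p^\omega G(e,\varepsilon)$ is a copy of $H$ if $\varepsilon=1$, and is zero if $\varepsilon=0$. If $X$ is $F_i$, then it builds a direct sum of infinitely many complete runners, and each contributes a copy of $H$. Finally, if all $b(S_i)$ are infinite, then $X=L$ by~\eqref{eq:pass}. This proves (c).

\smallskip
\textsc{Proof of (a).} Let $i$ be least such that $b=b(S_i)$ is finite, and let $r=r(S_i)$. We may assume that $r\in U$. In particular $r$ is finite and $b<r$. We show that $b\neq0$ and $b\notin U$.

By~\eqref{eq:pass}, the search reaches $i$ infinitely often. It goes beyond $i$ only finitely often, since it never does so once $u_i(s)\geq b$. Likewise $F_i$ acts only finitely often, since it never does so once $v_i(s)>r$. So $N_i$ acts infinitely often.

Let $u\leq v$ be the final values of $u_i(s)$ and $v_i(s)$. Then $r<v$. Consider the end of a large stage at which $N_i$ acts. The strategies to the right of $N_i$ permit nothing. We examine the others.
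\begin{enumerate}
\item The strategy $N_i$ permits only lengths greater than $v$, and so greater than $r$.
\item Suppose that $F_i$ has acted at $t_1<\dots<t_m$ since its last initialization, with $m\geq1$. Then $u<t_1$ and $t_m=v>r$. If $m\geq2$, then its action at $t_m$ required $r\geq v_i(t_m)=t_{m-1}$. In either case $F_i$ does not permit $r$.
\item So $r$ is permitted by a strategy to the left of $F_i$. In particular $u>0$. Let $u'=u_i(u)$. Every length permitted to the left of $F_i$ is equal to $u$ or is at most $u'$. The search went beyond $i$ at stage $u$, so $b\geq b_{i,u}>u'$.
\end{enumerate}
From (3) we get $u'<b<r=u$. Thus $b\neq0$, and $b$ is not permitted to the left of $F_i$. By (1) it is not permitted by $N_i$. In (2) we cannot have $m\geq2$, because that would give $r\geq t_{m-1}>u$. So $F_i$ permits at most the length $v>b$. Hence $b$ fails to be permitted at infinitely many stages, and $b\notin U$. Proposition~\ref{prop:level} is proved. \qed

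\section{Longer groups}\label{sec:long}

The main results of this section are the following two theorems.

\begin{theorem}\label{thm:lengths}
Let $\lambda$ be a computable ordinal. Every computable reduced group of length $\lambda$ has a computable tree if and only if $\lambda<\omega^2$.
\end{theorem}

\begin{theorem}\label{thm:hyp}
For every computable ordinal $\alpha$ there is a computable reduced group which has no $\emptyset^{(\alpha)}$-computable tree.
\end{theorem}

One cannot go further. A computable reduced group has computable length and hyperarithmetic Ulm invariants, and the usual construction of a tree from the invariants then gives a hyperarithmetic tree.

\begin{corollary}\label{cor:borel}
There is no Borel map $\Theta$ from groups with domain $\omega$ to trees such that $\Theta(G)$ is a tree for $G$ whenever $G$ is reduced.
\end{corollary}

Subsection~\ref{sub:lengths} proves Theorem~\ref{thm:lengths}. Subsection~\ref{sub:single} contains an auxiliary fact about trees with one path. The last two subsections prove Theorem~\ref{thm:hyp} and Corollary~\ref{cor:borel}.

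\subsection{Proof of Theorem~\ref{thm:lengths}}\label{sub:lengths}

By Theorems~\ref{thm:ako} and~\ref{thm:main}, it remains to treat $\lambda=\omega^2+\mu$ with $\mu>0$. Let $G$ be the group of Theorem~\ref{thm:main}. Let $W$ be the group of a computable tree of rank $\mu$.

For each pair $(a,w)$, where $a\in G$ has order $p$ and $w\in W$, take a sequential presentation of $G$ with $g_0=a$. Adjoin a fresh copy of its generators to $W$, changing the first relation from $pg_0=0$ to $pg_0=w$. We obtain a computable group $\widetilde G\supseteq W$ such that $\widetilde G/W$ is a direct sum of copies of $G$.

We show by induction on $\xi\leq\omega^2$ that $W\subseteq p^\xi\widetilde G$, and hence that $p^\xi(\widetilde G/W)=p^\xi\widetilde G/W$. Limit steps are immediate. Given the claim for $\xi<\omega^2$ and given $w\in W$, choose $a\in p^\xi G$ of order $p$. The generator $g_0$ for the pair $(a,w)$ lies in $p^\xi\widetilde G$, so $w=pg_0\in p^{\xi+1}\widetilde G$.

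Thus $p^{\omega^2}\widetilde G=W$, and $\widetilde G$ is reduced of length $\lambda$. An element of order $p$ and height less than $\omega^2$ has the same order and height in $\widetilde G/W$. So $\supp(\widetilde G)\cap\omega^2\subseteq\supp(G)$.

Suppose that $T$ is a computable tree for $\widetilde G$. It has rank $\lambda$, so it has a node of rank exactly $\omega^2$. The subtree rooted at this node is computable, and by Lemma~\ref{lem:trees} all its gaps lie in $\supp(G)$. This contradicts Theorem~\ref{thm:main}. \qed

\subsection{Trees with one path}\label{sub:single}

It is classical that every hyperarithmetic set is computable from the unique path of a computable tree~\cite{Sac90}. We need a bound on the ranks off the path. As usual, we identify computable ordinals with notations.

\begin{lemma}\label{lem:single}
Let $\beta$ be a computable ordinal with $\omega^\beta=\beta$. There is a computable tree $Y$ with exactly one infinite path $f$ such that $f\geq_T\emptyset^{(\beta+1)}$ and all nodes not on $f$ have rank less than $\beta$.
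\end{lemma}
\begin{proof}
A \emph{test} for a statement is a non-empty computable tree which has exactly one infinite path if the statement is true, and none if it is false. It is \emph{$\gamma$-bounded} if all nodes not on an infinite path have rank less than $\gamma$. We use two operations.

The \emph{product} of tests $Y_0,Y_1,\dots$ has as its nodes of level $n$ the tuples $(\sigma_0,\dots,\sigma_{n-1})$ with $\sigma_i\in Y_i$ and $|\sigma_i|=n-i$, ordered by extension. It is a test for the conjunction. Suppose that a node of the product is not on an infinite path. Then either some $\sigma_i$ is not on an infinite path of $Y_i$, or some later $Y_i$ has no infinite path. So its rank exceeds the rank of a well-founded node of some $Y_i$ by at most a finite amount. Hence, for limit $\gamma$, products of $\gamma$-bounded tests are $\gamma$-bounded. Finite products are formed by padding with a single infinite branch.

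The \emph{sum} of tests for mutually exclusive statements is formed by placing them under a new root. It is a test for the disjunction. If the summands are $\gamma$-bounded, then the sum is $(\gamma+1)$-bounded, and it is $\gamma$-bounded if one of the statements is true.

For an oracle $X$, let $\psi^X_{n,w}$ say that $w$ is a halting computation of the $n$-th machine on input $n$ whose oracle answers agree with $X$. For fixed $n$ these statements are mutually exclusive, and their disjunction says that $n\in X'$. Each is a finite conjunction of a decidable statement and statements of the form $m\in X$ or $m\notin X$. Its negation is a finite disjunction of mutually exclusive conjunctions of this kind, obtained by specifying the first conjunct that fails.

Effective transfinite recursion with these operations now gives $\omega^{\gamma+1}$-bounded tests for $n\in\emptyset^{(\gamma)}$ and for $n\notin\emptyset^{(\gamma)}$, uniformly in $n$ and $\gamma<\beta$.

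Take $X=\emptyset^{(\beta)}$. Each $\psi^X_{n,w}$ involves only finitely many levels below $\beta$. So it and its negation have tests which are $\delta$-bounded for some $\delta<\beta$. Therefore $\bigwedge_w\neg\psi^X_{n,w}$ has a $\beta$-bounded test. Let $Y_n$ be the sum of this test and the tests for all the $\psi^X_{n,w}$. Exactly one of these statements is true. So $Y_n$ is $\beta$-bounded and has one infinite path, whose first step tells whether $n\in X'$. Let $Y$ be the product of the $Y_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}

Choose a computable $\beta>\alpha$ with $\omega^\beta=\beta$, and let $Z=\emptyset^{(\beta+1)}$. By Theorem~\ref{thm:main} relativized to $Z$, there is an infinite $Z$-computable reduced group $H$ with no $Z$-computable tree. We build a computable group $G$ with $p^\beta G\cong H$.

Take $Y$ and $f$ from Lemma~\ref{lem:single}, and a Turing functional which computes a sequential presentation of $H$ from $f$. We may assume that on every finite oracle it outputs an initial segment of some sequential presentation, and that each further symbol of the oracle produces at most one further relation. Let $Y^\circ$ be the set of nodes of $Y$ at which a new relation is produced.

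For each $\sigma\in Y^\circ$ take a generator $g_\sigma$. Let $\sigma_0\subsetneq\dots\subsetneq\sigma_{j-1}$ be the proper initial segments of $\sigma$ in $Y^\circ$. If the relation produced at $\sigma$ is $v\in\{0,\dots,p-1\}^j$, impose
\[
pg_\sigma=\sum_{i<j}v(i)\,g_{\sigma_i}.
\]
Next, let $R_\sigma$ be the tree of pairs $(\tau,\bar\gamma)$, where $\tau\in Y$ extends $\sigma$ and $\bar\gamma$ is a decreasing sequence of $|\tau|-|\sigma|$ ordinals below $\beta$. Its rank is $\min(\rk_Y(\sigma),\beta)$. Identify its root with $g_\sigma$, add its other nodes as generators, and let $p$ times a node be its parent. This is a computable triangular presentation. Let $G$ be the group it defines.

The generators $g_\sigma$ with $\sigma$ on $f$ generate a copy $H_0$ of $H$. For these $\sigma$ the tree $R_\sigma$ has rank $\beta$, so $H_0\subseteq p^\beta G$.

For the converse, give these generators weight $\beta$. Give every other $g_\sigma$ the weight $\rk_Y(\sigma)<\beta$, and give every non-root node of a tree $R_\sigma$ its rank in that tree. The hypothesis of Lemma~\ref{lem:weights} holds, so $p^\beta G\subseteq H_0$. Thus $p^\beta G\cong H$, and in particular $G$ is reduced.

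Suppose that $T$ is an $X$-computable tree for $G$, where $X=\emptyset^{(\alpha)}$. For $\gamma<\beta$, the nodes of rank at least $\omega\gamma$ are computable from $X^{(2\gamma+1)}$, uniformly in $\gamma$. Since $\omega\beta=\beta$, the nodes of rank at least $\beta$ form a set which is co-c.e.\ in $X^{(\beta)}$. Since $\alpha+\beta=\beta$, we have $X^{(\beta)}\equiv_T\emptyset^{(\beta)}$. So by Lemma~\ref{lem:trees} these nodes form a $Z$-computable tree for $H$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:borel}}

If $\Theta$ is Borel, then there are an oracle $X$ and an $X$-computable ordinal $\alpha$ such that $\Theta(G)\leq_T(G\oplus X)^{(\alpha)}$ for all $G$. The proof of Theorem~\ref{thm:hyp} relativizes to $X$. It gives an infinite $X$-computable reduced group $G$ with no $X^{(\alpha)}$-computable tree. Hence $\Theta(G)$ is not a tree for $G$. \qed

\end{document}
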